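\documentclass{llncs}
\usepackage{amsmath,amssymb}
\newcommand{\OPT}{\mathrm{OPT}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Perc}{\textsc{Perc}}
\newcommand{\Obl}{\textsc{Obl}}
\newcommand{\Ord}{\textsc{Ord}}

\title{Strongly Local Coordination Mechanisms\\ Break the Linear Inefficiency Barrier}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}

\begin{document}
\maketitle

\begin{abstract}
Coordination mechanisms are a basic tool for limiting the damage that selfish jobs cause on unrelated machines. Each machine announces a scheduling policy, and each job picks a machine on which it finishes first. The mechanism is \emph{strongly local} if a machine knows only how long its own jobs take on that machine. The best price of anarchy known for such mechanisms is $\Theta(m)$, where $m$ is the number of machines. Every known sublinear bound requires a machine to know how long its jobs would take elsewhere.

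In this paper, we show that this knowledge is unnecessary in the standard model with preemption and delays. Like Kleer and Sch\"afer, we design the cost that a player perceives separately from the cost by which the outcome is judged. Our policies fit both into one completion time: its order of magnitude makes the schedule feasible, and its position within that order of magnitude carries the perceived cost.

We obtain a deterministic, anonymous, strongly local mechanism that always has pure Nash equilibria, with price of anarchy $O(\log m/\log\log m)$ and constant price of stability. Both bounds are tight up to constant factors. A variant that does not even know $m$ has price of anarchy $O(\log^2 m)$. We also show that the linear barrier persists for approximate equilibria of anonymous policies.
\end{abstract}

\section{Introduction}\label{sec:intro}

Scheduling on unrelated machines is one of the central models of selfish resource allocation. There are $n$ jobs and $m$ machines, and the processing time of a job may depend arbitrarily on the machine. Each job selects a machine so as to finish as early as possible. The outcome is judged by the time at which the last job finishes.

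Christodoulou, Koutsoupias and Nanavati \cite{CKN} proposed to steer such games by a \emph{coordination mechanism}, that is, by a scheduling policy for each machine that is fixed before the instance is known. Its \emph{price of anarchy} compares the worst pure Nash equilibrium with the optimal makespan. Its \emph{price of stability} does the same for the best equilibrium.

The known bounds depend sharply on what a machine may see. A \emph{strongly local} policy sees the processing times of its own jobs on its own machine. The best such policies have price of anarchy $\Theta(m)$ \cite{ILMS,AFJMS,CDT}, and Azar et al.\ \cite{AFJMS} proved a lower bound of $\Omega(m)$ for non-preemptive ordering policies. To get around this bound, they introduced \emph{local} policies, which also see the processing times of their jobs on all other machines. All subsequent polylogarithmic bounds use this information \cite{AFJMS,Car,CDT12,CF}, although a machine cannot verify it by running the job. To our knowledge, it has remained open whether \emph{any} strongly local mechanism, with preemption and delays allowed, guarantees equilibria and has price of anarchy $o(m)$.

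In this paper, we answer this question and determine the best possible order of growth. Our approach has a parallel in the work of Kleer and Sch\"afer \cite{KS} on affine congestion games. They separate the cost that a player perceives from the social cost, and they tune a factor $\rho$ on the perceived load to improve the equilibria. At first sight, scheduling leaves no room for such a separation. The completion time is the only incentive available, it must be large enough for the schedule to exist, and it is also what the designer is charged for. However, pure equilibria depend only on how a player \emph{ranks} her options. A perceived cost can therefore be compressed into a window $[T,2T]$ of completion times, at a loss of a factor two.

A simple policy illustrates this. Suppose that the jobs have identifiers. For a job $j$ of size $w_j$, let $L_j$ be the total size of the jobs on its machine with identifier at most $j$. Let $T_j$ be $L_j$ rounded up to a power of two. The policy \Ord{} releases $j$ at time
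\begin{equation}\label{eq:ord}
T_j\left(1+\frac{L_j^p-(L_j-w_j)^p}{T_j^p}\right)\ \in\ (T_j,2T_j],
\end{equation}
where $p=\Theta(\log m)$. A job first seeks the lowest window. Within that window, it minimizes its marginal effect on the $p$-th power of the load. The low windows may fill up with badly placed jobs, but their total size is small on the scale of the next window. We show that a window at height $O(\log m)$ times the optimum never fills up. Our main mechanism needs no identifiers and does better still. It replaces $L_j$ by an admission problem in which the load of large jobs is perceived as $\rho=3$ times its true value.

\paragraph{Our Results.}
In Section~\ref{sec:model}, we define a deterministic, anonymous, strongly local policy \Perc{}, under which every sequence of improving moves ends in a pure Nash equilibrium. In Section~\ref{sec:poa}, we prove that its price of anarchy is
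\begin{equation}\label{eq:main}
O\!\left(\frac{\log m}{\log\log m}\right).
\end{equation}
This is an exponential improvement for strongly local mechanisms. We also prove a matching lower bound, which holds even for local mechanisms. Thus knowing the processing times on other machines improves the optimal price of anarchy by at most a constant factor.

In Section~\ref{sec:pos}, we show that the price of stability of \Perc{} is constant. In Section~\ref{sec:misc}, we give a policy \Obl{} that does not depend on $m$, we analyze \Ord{}, and we show that our bounds do not extend to approximate equilibria. Table~\ref{tab} compares the results with earlier work. We have not optimized the constants.

\begin{table}[t]
\centering
\begin{tabular}{|l|c|c|c|c|c|}
\hline
\textbf{Policy} & \textbf{Information} & \textbf{Anon.} & \textbf{Conv.} & \textbf{PoA} & \textbf{Reference}\\
\hline\hline
\textsc{Acoord} & local & no & yes & $\Theta(\log m)$ & \cite{Car}\\
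\textsc{Bcoord} & local & yes & no & $O(\log m/\log\log m)$ & \cite{Car}\\
\textsc{Dcoord} & local & yes & yes & $O(\log m)$ & \cite{CF}\\
\hline
\textsc{ShortestFirst} & strongly local & no & yes & $\Theta(m)$ & \cite{ILMS,AFJMS}\\
\textsc{Equi} & strongly local & yes & yes & $\Theta(m)$ & \cite{CDT}\\
\hline
\Perc & strongly local & yes & yes & $\Theta(\log m/\log\log m)$ & Thms.~\ref{thm:poa}, \ref{thm:lower}\\
\Obl{} ($m$ unknown) & strongly local & yes & yes & $O(\log^2 m)$ & Thm.~\ref{thm:obl}\\
\Ord & strongly local & no & yes & $O(\log m)$ & Thm.~\ref{thm:ord}\\
\hline
\end{tabular}
\medskip
\caption{Coordination mechanisms for unrelated machines. ``Anon.'' means that no job identifiers are used. ``Conv.'' means that improving moves always converge.}\label{tab}
\end{table}

\section{Our Model, Mechanism and Related Work}\label{sec:model}

We recall the scheduling game, define our policies and establish their basic properties. We then relate them to earlier work.

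\paragraph{Scheduling Games.}
We use the model of \cite{Car}. Job $j\in[n]$ has \emph{size} $w_{ij}\in(0,\infty]$ on machine $i\in[m]$, where $m\ge2$. Its strategies are the machines on which its size is finite, and there is at least one. In a profile $s$, the set of jobs on machine $i$ is $S_i$. When we speak of a set of jobs on a machine, all sizes refer to that machine. We write $S+j$ and $S-j$ for $S\cup\{j\}$ and $S\setminus\{j\}$.

A \emph{policy} assigns a completion time to each job on a machine. It must be \emph{feasible}: for every $t$, the jobs with completion time at most $t$ have total size at most $t$. A \emph{mechanism} consists of one policy for each machine. As in \cite{Car,CF}, it may depend on $m$ unless stated otherwise. A policy is
\begin{itemize}
\item \emph{local} if it depends only on the identifiers and the vectors $(w_{1j},\dots,w_{mj})$ of its jobs;
\item \emph{strongly local} if it depends only on their identifiers and their sizes on its own machine;
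\item \emph{anonymous} if it ignores the identifiers.
\end{itemize}

\paragraph{Inefficiency of Equilibria.}
A profile is a \emph{(pure) Nash equilibrium} if no job can finish strictly earlier by changing its machine. Let $C(s)$ be the largest completion time in $s$, including all delays. Let $\OPT$ be the minimum, over all profiles, of the largest machine load. The price of anarchy (PoA) and the price of stability (PoS) of an instance are the largest and the smallest value of $C(s)/\OPT$ over its equilibria. For a mechanism, we take the supremum over all instances with $m$ machines.

\paragraph{Our Mechanism.}
Fix $\varepsilon>0$ and convex non-decreasing functions $f,g:[0,\infty)\to[0,\infty)$ with $f(0)=g(0)=0$ and $f(1)\ge1$. Let $A$ be a finite multiset of positive numbers. An element is \emph{large} if it exceeds $\varepsilon$, and \emph{small} otherwise. Let $x(A)$ be the sum of all elements and $z(A)$ the sum of the large ones. The \emph{penalty} of $A$ is
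\[
u(A)=f(x(A))+g(z(A)).
\]
For a set $A$ of jobs on a machine and $k\in\Z$, let $u_k(A)$ be the penalty of their sizes measured in units of $17^k$.

A machine with job set $S$ considers, for each $k\in\Z$, the fictitious admission problem
\begin{equation}\label{eq:V}
V_k(S)=\max_{A\subseteq S}\ 2^{|A|}\bigl(1-u_k(A)\bigr).
\end{equation}
We call a maximizer a \emph{$k$-optimal subset} of $S$. The empty set shows that $V_k(S)\ge1$. Hence a $k$-optimal subset has penalty less than $1$ and total size less than $17^k$. The \emph{contribution} and the \emph{level} of a job $j\in S$ are
\[
r_k(j,S)=\frac{V_k(S)}{V_k(S-j)}
\qquad\text{and}\qquad
\ell(j,S)=\min\{k\in\Z: r_k(j,S)>1\}.
\]
The \emph{policy with penalty $u$} completes job $j$ at time
\begin{equation}\label{eq:policy}
\bigl(4-r_k(j,S)\bigr)\cdot 17^k,\qquad\text{where } k=\ell(j,S).
\end{equation}
All machines use this same policy. It is deterministic, anonymous and strongly local.

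The policy \Perc{} is the case
\begin{equation}\label{eq:perc}
u(A)=x(A)^p+\bigl(\rho\, z(A)\bigr)^p
\end{equation}
with the parameters
\begin{equation}\label{eq:param}
\rho=3,\qquad p=\max\{32,\lceil\log_2 m\rceil+4\},\qquad
\frac1\varepsilon=4+\left\lceil\frac{8p}{\ln(p/16)}\right\rceil .
\end{equation}
Note that $2^{-p}\le 1/(16m)$ and $\varepsilon<1/4$.

\begin{lemma}\label{lem:basic}
For every penalty $u$, the following hold.
\begin{enumerate}
\item[(i)] Levels are well defined, and a job of level $k$ finishes in $[2\cdot17^k,\,3\cdot17^k)$.
\item[(ii)] On each machine, the jobs of level less than $k$ have total size at most $17^k/16$. The policy is feasible.
\item[(iii)] Let $j$ move from a machine with job set $S\ni j$ to one whose job set then is $S'\ni j$. It finishes strictly earlier if and only if $r_k(j,S')>r_k(j,S)$ for some $k\le\ell(j,S)$.
\end{enumerate}
\end{lemma}

\begin{proof}
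(i) Deleting a job from $A$ does not increase the penalty, so $1\le r_k(j,S)\le2$. Moreover, $r_k(j,S)>1$ if and only if $j$ lies in every $k$-optimal subset of $S$. This fails when $17^k$ is at most the size of $j$. For large $k$ we have $u_k(S)<1/2$, and then $S$ is the only $k$-optimal subset. So the level exists, and (i) follows from \eqref{eq:policy}.

(ii) All jobs of level $h$ lie in one $h$-optimal subset. The jobs of level less than $k$ therefore have total size at most $\sum_{h<k}17^h=17^k/16$. By (i), the jobs that finish no later than a given job of level $k$ have level at most $k$. Their total size is at most $17^{k+1}/16<2\cdot17^k$, which gives feasibility.

(iii) By (i) and \eqref{eq:policy}, the job gains exactly when its level drops, or when its level stays the same and its contribution at that level rises. Since $r_k(j,S)=1$ for $k<\ell(j,S)$, this is the stated condition. \qed
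\end{proof}

A machine can evaluate \Perc{} exactly in polynomial time for rational sizes. Among the subsets of a given cardinality, the shortest jobs minimize both $x$ and $z$, so \eqref{eq:V} has only $|S|+1$ candidates. Only those $k$ matter for which $17^k$ lies between the smallest size and a constant times the total size.

Define $\Phi_k(s)=\prod_{i}V_k(S_i)$ and $\Phi(s)=(\Phi_k(s))_{k\in\Z}$. For a fixed instance and all sufficiently small $k$, we have $\Phi_k(s)=1$ for every $s$. We can thus order these sequences lexicographically, by the smallest index at which they differ.

\begin{theorem}\label{thm:potential}
For every penalty $u$, each improving move increases $\Phi$ lexicographically. In particular, every sequence of improving moves is finite, and a profile that maximizes $\Phi$ is a Nash equilibrium.
\end{theorem}

\begin{proof}
If $j$ moves from $S$ to $S'$, then $\Phi_k$ is multiplied by $r_k(j,S')/r_k(j,S)$. For $k<\ell(j,S)$, this factor is at least $1$. By Lemma~\ref{lem:basic}(iii), it exceeds $1$ for some $k\le\ell(j,S)$. So the first factor different from $1$ is larger than $1$. \qed
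\end{proof}

\paragraph{Related Work.}
We review the closest results and say which ideas we take from them.

\smallskip
\textit{Strongly local policies \cite{CKN,ILMS,AFJMS,CDT}.}
Immorlica et al.\ \cite{ILMS} proved a bound of $O(m)$ for \textsc{ShortestFirst}. Azar et al.\ \cite{AFJMS} matched it for all strongly local ordering policies. Cohen, D\"urr and Thang \cite{CDT} showed that the preemptive policy \textsc{Equi} also has price of anarchy $\Theta(m)$. Our policies delay jobs, so the lower bound of \cite{AFJMS} does not apply to them. For the different objective of total weighted completion time, Cole et al.\ \cite{Cole} obtained constant bounds with strongly local policies.

\smallskip
\textit{Local policies \cite{AFJMS,Car,CDT12,CF}.}
These mechanisms use the smallest size of a job over all machines. Caragiannis \cite{Car} reached the bound \eqref{eq:main} with a local policy under which improving moves may cycle. Caragiannis and Fanelli \cite{CF} combined convergence, anonymity, a logarithmic price of anarchy and a constant price of stability. We take the use of $p$-th powers with $p=\Theta(\log m)$ from this line of work and from online load balancing \cite{AAG}. Our levels resemble the doubling of a guess for the optimum in online algorithms \cite{AAFPW}, except that every machine entertains all guesses at once.

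\smallskip
\textit{Lower bounds with preemption \cite{AH}.}
Abed and Huang proved a bound of $\Omega(\log m/\log\log m)$ for symmetric mechanisms that satisfy independence of irrelevant alternatives or, if randomized, are unbiased. Theorem~\ref{thm:lower} gives this bound without such assumptions, which we need in order to claim optimality among all strongly local mechanisms. Like theirs, our proof contains a Ramsey-type step.

\smallskip
\textit{Perceived costs \cite{KS}.}
Besides the idea of designing perceptions, we share the outline of the analysis with Kleer and Sch\"afer. Nash inequalities for the perceived costs reduce the price of anarchy to an inequality for a single resource, and a global optimum of the perceived potential bounds the price of stability. Obtaining a potential \cite{MS} from marginal contributions is a standard device; see, e.g., \cite{WT}.

\section{Price of Anarchy}\label{sec:poa}

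In this section we prove the bound \eqref{eq:main} and show that it is tight. The following lemma reduces the upper bound to a statement about one machine.

\begin{lemma}\label{lem:criterion}
Let $\Delta(x)=f(x+\varepsilon)-f(x)$. Suppose that for all multisets $A^\circ\subseteq A$ with $u(A)<1$ and $x(A)-x(A^\circ)\le1/16$, at least one of the following holds:
\begin{enumerate}
\item[(a)] $u(A)\le 1/2$ and $\Delta(x(A))\le 1/(16m)$;
\item[(b)] $\sum_{j\in A^\circ}\bigl(u(A)-u(A-j)\bigr)\ge4\,\Delta(x(A))$.
\end{enumerate}
Then the policy with penalty $u$ has price of anarchy at most $51/\varepsilon$.
\end{lemma}

\begin{proof}
Let $s$ be a Nash equilibrium and $s^*$ a profile with largest load $\OPT$. Choose $k$ with $17^{k-1}<\OPT/\varepsilon\le17^k$. We show that every job has level at most $k$ in $s$. Then $C(s)<3\cdot17^k<51\,\OPT/\varepsilon$.

Measure sizes in units of $17^k$ and write $u,V,r$ for $u_k,V_k,r_k$. Every load in $s^*$ is then at most $\varepsilon$. In particular, each job $j$ is small on its machine $s_j^*$.

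Suppose that some job $j_0$ has level greater than $k$, and let $i_0=s^*_{j_0}$. Then $r(j_0,S_{i_0}+j_0)=1$. This holds by the definition of the level if $j_0\in S_{i_0}$, and by Lemma~\ref{lem:basic}(iii) otherwise. Let $A_{i_0}$ be a $k$-optimal subset of $S_{i_0}-j_0$. It is then also $k$-optimal for $S_{i_0}$ and for $S_{i_0}+j_0$. For $i\neq i_0$, let $A_i$ be any $k$-optimal subset of $S_i$. Put
\[
x_i=x(A_i),\qquad \theta_i=\frac1{1-u(A_i)} .
\]
Adding $j_0$ to $A_{i_0}$ does not raise the objective in \eqref{eq:V}, so $2(1-u(A_{i_0}+j_0))\le1-u(A_{i_0})$. Since $j_0$ is small on $i_0$, this gives
\begin{equation}\label{eq:witness}
\theta_{i_0}\Delta(x_{i_0})\ \ge\ \theta_{i_0}\bigl(u(A_{i_0}+j_0)-u(A_{i_0})\bigr)\ \ge\ \frac12 .
\end{equation}

Let $A_i^\circ$ consist of the jobs in $A_i$ of level at least $k$. By Lemma~\ref{lem:basic}(ii), $x_i-x(A_i^\circ)\le1/16$. For $j\in A_i^\circ$ and $i'=s_j^*$, define
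\[
\delta_j=\theta_i\bigl(u(A_i)-u(A_i-j)\bigr),\qquad
\delta_j^*=\theta_{i'}\bigl(f(x_{i'}+w_{i'j})-f(x_{i'})\bigr).
\]
We claim that
\begin{equation}\label{eq:nash}
\delta_j\le2\delta_j^*.
\end{equation}
If $i'=i$, then $j$ is small on $i$, and convexity gives $\delta_j=\theta_i(f(x_i)-f(x_i-w_{ij}))\le\delta_j^*$. Let $i'\ne i$. Using $A_i-j$ and $A_{i'}+j$ as candidates in \eqref{eq:V}, we get
\[
V(S_i-j)\ge\frac{1+\delta_j}{2}\,V(S_i),\qquad
V(S_{i'}+j)\ge2(1-\delta_j^*)\,V(S_{i'}).
\]
The first inequality implies $\delta_j\le1$. Job $j$ has level at least $k$ and does not gain by moving to $i'$. Lemma~\ref{lem:basic}(iii) therefore yields
\[
\frac2{1+\delta_j}\ \ge\ r(j,S_i)\ \ge\ r(j,S_{i'}+j)\ \ge\ 2(1-\delta_j^*).
\]
Hence $\delta_j^*\ge\delta_j/(1+\delta_j)\ge\delta_j/2$, which proves \eqref{eq:nash}.

By convexity, $f(x+w)-f(x)\le(w/\varepsilon)\Delta(x)$ for $0\le w\le\varepsilon$. The jobs that $s^*$ places on any one machine have total size at most $\varepsilon$. Summing \eqref{eq:nash} thus gives
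\begin{equation}\label{eq:sum}
\sum_i\theta_i\sum_{j\in A_i^\circ}\bigl(u(A_i)-u(A_i-j)\bigr)\ \le\ 2\sum_i\theta_i\Delta(x_i).
\end{equation}
Split $\sum_i\theta_i\Delta(x_i)=\Sigma_a+\Sigma_b$, where $\Sigma_a$ collects the machines that satisfy (a) and $\Sigma_b$ the others. Then $\Sigma_a\le m\cdot2\cdot1/(16m)=1/8$. The other machines satisfy (b), so \eqref{eq:sum} implies $4\Sigma_b\le2\Sigma_a+2\Sigma_b$. It follows that $\Sigma_a+\Sigma_b\le1/4$, contradicting \eqref{eq:witness}. \qed
\end{proof}

Condition (b) asks that the marginal penalties add up to much more than the effect of an extra load $\varepsilon$. The first term of \eqref{eq:perc} provides this when much of the load comes from small jobs. The perception factor $\rho$ provides it in the remaining case.

\begin{theorem}\label{thm:poa}
The price of anarchy of \Perc{} is at most $51/\varepsilon=O(\log m/\log\log m)$.
\end{theorem}

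\begin{proof}
We verify the hypothesis of Lemma~\ref{lem:criterion}. Write $x=x(A)$ and $z=z(A)$, and note that $\Delta(x)\le(x+\varepsilon)^p$. If $x<1/4$, then $u(A)\le(1/4)^p+(3/4)^p\le1/2$ and $\Delta(x)\le2^{-p}\le1/(16m)$. So (a) holds.

Let $x\ge1/4$, and let $R$ be the left-hand side of (b). We have $x(A^\circ)\ge x-1/16\ge3x/4$, so one of two cases occurs.

\emph{The large elements of $A^\circ$ sum to $z^\circ\ge x/2$.} A large element $w$ contributes at least $\rho^p(z^p-(z-w)^p)\ge\rho^pz^{p-1}w$ to $R$. As $z\ge z^\circ$,
\[
R\ \ge\ (\rho z^\circ)^p\ \ge\ (3/2)^p x^p\ \ge\ \frac p4\,x^p .
\]

\emph{The small elements of $A^\circ$ sum to at least $x/4$.} A small element $w$ contributes $x^p-(x-w)^p\ge pw(x-\varepsilon)^{p-1}$ to $R$. Hence $R\ge\frac p4\,x(x-\varepsilon)^{p-1}$.

In both cases $R\ge\frac p4(x-\varepsilon)^p$. Finally, $x\ge1/4$ and \eqref{eq:param} give
\[
\left(\frac{x+\varepsilon}{x-\varepsilon}\right)^{p}
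\le\left(1+\frac{8}{1/\varepsilon-4}\right)^{p}
\le\exp\left(\frac{8p}{1/\varepsilon-4}\right)\le\frac p{16}.
\]
So $R\ge4(x+\varepsilon)^p\ge4\Delta(x)$, which is (b). \qed
\end{proof}

We next show that no mechanism does asymptotically better. The policies may differ between machines, use identifiers, and see the sizes on all machines.

\begin{theorem}\label{thm:lower}
Let $K\ge2$ be an integer and $m\ge10\cdot4^KK^{2K+2}$. For every local mechanism on $m$ machines, there is an instance with $\OPT=1$ and a Nash equilibrium $s$ with $C(s)\ge K$. Hence every local mechanism, and in particular every strongly local one, has price of anarchy $\Omega(\log m/\log\log m)$.
\end{theorem}

\begin{proof}
Let $N=K^{2K}$. Take disjoint sets $X_0,X_1$ of $M=5\cdot4^KK^2N$ machines each. Every edge of the complete bipartite graph between them is a potential job with a fixed identifier. It has size $1$ on its two ends and size $\infty$ elsewhere. A \emph{star} at $v$ is a set of edges incident to $v$, and their other ends are its \emph{leaves}. Let $c_v(e,S)$ be the completion time of $e\in S$ when machine $v$ holds the star $S$. We will find a tree in which every job is content at the end closer to the root.

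\smallskip
\emph{Selecting stars.} At stage $t=0,1,\dots$ we have an edge set $H_t$, integers $a_0(t),a_1(t)$ with sum $t$, and for each $e\in H_t$ a set $Z_t(e)$ of at most $tN$ machines. Initially, $H_0$ contains all edges, $a_0(0)=a_1(0)=0$ and $Z_0(e)=\emptyset$. A \emph{$t$-star} at $v\in X_b$ is a star $S\subseteq H_t$ at $v$ with exactly $a_b(t)$ edges such that, for all distinct $e,e'\in S$, the leaf of $e'$ is not in $Z_t(e)$.

For $e\in H_t$ and an end $v$ of $e$, define
\[
\beta(e,v)=\min_{|Z|\le N}\ \max\bigl\{c_v(e,S+e):\ S\not\ni e\text{ is a $t$-star at $v$ with no leaf in }Z\bigr\}.
\]
Here $Z$ ranges over sets of machines and $\max\emptyset=-\infty$. Let $Z(e,v)$ attain the minimum. Denote the end of $e$ in $X_b$ by $e_b$. For some side $b\in\{0,1\}$, at least half of the edges of $H_t$ satisfy $\beta(e,e_b)\le\beta(e,e_{1-b})$. We \emph{choose} this side and let $H_{t+1}$ consist of these edges. We increase $a_b$ by one, keep $a_{1-b}$, and set $Z_{t+1}(e)=Z_t(e)\cup Z(e,e_b)$. This construction has the following property.

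\begin{quote}
$(*)$ Let $S$ be a $t$-star at $v$, let $e=\{v,v'\}\in S$, and let $Z$ be a set of at most $N$ machines. Then for some $t'<t$ there is a $t'$-star $S'\not\ni e$ at $v'$ with no leaf in $Z$ and with $c_{v'}(e,S'+e)\ge c_v(e,S)$.
\end{quote}

To see this, let $t'<t$ be the last stage at which the side of $v$ was chosen. It exists because $S\neq\emptyset$. The sets $H_t$ shrink and the sets $Z_t(e)$ grow, so $S$ is a $(t'+1)$-star. Thus $S-e$ is a $t'$-star with no leaf in the set $Z(e,v)$ of stage $t'$. With the values $\beta$ of that stage, we obtain $c_v(e,S)\le\beta(e,v)\le\beta(e,v')$. In particular $\beta(e,v')>-\infty$, and its definition supplies $S'$.

\smallskip
\emph{The root.} Stop at the first stage $\tau$ at which $a_b(\tau)=K$ for some $b$. Then $\tau\le2K-1$ and $|H_\tau|\ge M^2/4^K$. Some $v_0\in X_b$ therefore has at least $5K^2N$ incident edges in $H_\tau$. Say that two of them conflict if the leaf of one lies in the set $Z_\tau$ of the other. The conflict graph has average degree at most $4KN$. By Tur\'an's theorem, it has an independent set of size at least $5K^2N/(4KN+1)\ge K$. So there is a $\tau$-star at $v_0$.

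\smallskip
\emph{The tree.} Start with this star. Whenever a star $S$ at $v$ has been added, treat its edges $e=\{v,v'\}$ one at a time. Apply $(*)$ with $Z$ equal to the set of machines used so far, and add the resulting star at $v'$. All its leaves are new, so we maintain a tree. Stage indices decrease strictly away from the root, and $0$-stars are empty. The tree thus never has more than $\sum_{h=0}^{2K-1}K^h\le N$ machines, and $(*)$ always applies.

The instance consists of the edges of this tree.\footnote{If identifiers must be consecutive, give the unused ones to dummy jobs of total size at most $1$ that can run only on one machine outside the tree.} In $s$, every job is on its end closer to the root, so each machine holds exactly its star. By $(*)$, no job gains by moving to its other end. The root has load $K$, so $C(s)\ge K$. Placing every job on its other end shows that $\OPT=1$. \qed
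\end{proof}

The same proof covers randomized policies if $c_v(e,S)$ denotes the expected completion time.

\section{Price of Stability}\label{sec:pos}

In this section we show that the best equilibrium of \Perc{} is within a constant factor of the optimum. The argument uses only one property of the penalty.

\begin{lemma}\label{lem:pos}
Suppose that $u(A)\le1/(8m)$ whenever $x(A)\le1/6$. Then the policy with penalty $u$ has price of stability at most $510$.
\end{lemma}

\begin{proof}
Let $s$ maximize $\Phi$. It is a Nash equilibrium by Theorem~\ref{thm:potential}. Let $s^*$ have largest load $\OPT$, and choose $k$ with $17^{k-1}<10\,\OPT\le17^k$. For each machine $i$ and each $h<k$, pick an $h$-optimal subset of $S_i$, and let $U_i$ be the union of these subsets. Its total size is at most $\sum_{h<k}17^h=17^k/16$.

Define a profile $s'$ by keeping the jobs of $U_i$ on machine $i$, for every $i$, and placing all other jobs as in $s^*$. Since $U_i\subseteq S_i'$, we have $\Phi_h(s')\ge\Phi_h(s)$ for all $h<k$. The maximality of $s$ forces equality for all these $h$, and then $\Phi_k(s)\ge\Phi_k(s')$.

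Every load in $s'$ is at most $17^k(1/16+1/10)\le17^k/6$. Taking $A=S_i'$ in \eqref{eq:V} gives
\[
\Phi_k(s)\ \ge\ \Phi_k(s')\ \ge\ 2^n\Bigl(1-\frac1{8m}\Bigr)^m\ >\ 2^{n-1}.
\]
If some job $j\in S_i$ had $r_k(j,S_i)=1$, then $V_k(S_i)=V_k(S_i-j)\le2^{|S_i|-1}$, and so $\Phi_k(s)\le2^{n-1}$. Hence all levels are at most $k$, and $C(s)<3\cdot17^k<510\,\OPT$. \qed
\end{proof}

\begin{theorem}\label{thm:pos}
The price of stability of \Perc{} is at most $510$.
\end{theorem}

\begin{proof}
If $x(A)\le1/6$, then $u(A)\le6^{-p}+2^{-p}\le1/(8m)$. Apply Lemma~\ref{lem:pos}. \qed
\end{proof}

\section{Remarks and Additional Insights}\label{sec:misc}

We discuss two variants of our mechanism and conclude with a limitation that it shares with every policy of its kind. The proofs are in the appendix.

\smallskip
\textit{Unknown number of machines \cite{Car}.}
The parameters \eqref{eq:param} depend on $m$. For mechanisms that guarantee equilibria without knowing $m$, the best bound we are aware of is $O(m^{\gamma})$ for any fixed $\gamma>0$, and it uses local information \cite{Car}. A penalty that vanishes to infinite order at one point does much better. Let \Obl{} be the policy with $g=0$ and
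\begin{equation}\label{eq:obl}
f(x)=\begin{cases}
0 & \text{if } x\le1/2,\\[2pt]
\exp\bigl(2-\frac1{x-1/2}\bigr) & \text{if } 1/2<x\le1,\\[2pt]
4x-3 & \text{if } x>1.
\end{cases}
\end{equation}

\begin{theorem}\label{thm:obl}
The policy \Obl{} is anonymous, strongly local and independent of $m$. Improving moves always converge, the price of anarchy is $O(\log^2m)$, and the price of stability is at most $510$.
\end{theorem}

\textit{Fast convergence \cite{AFJMS,Car}.}
We do not know whether an equilibrium of \Perc{} can be found in polynomial time. With identifiers, fast convergence costs at most a factor $O(\log\log m)$. A \emph{round} is a sequence of moves in which every job plays a best response at least once.

\begin{theorem}\label{thm:ord}
With $p$ as in \eqref{eq:param}, the strongly local policy \Ord{} defined in \eqref{eq:ord} is feasible and has price of anarchy at most $40p=O(\log m)$. Improving moves always converge, and best responses reach an equilibrium within $n$ rounds.
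\end{theorem}

These are the guarantees of the local policy \textsc{Acoord} \cite{Car}, from which we take the priority by identifiers. Caragiannis remarks there that he sees no way to turn the objective of the greedy $\ell_p$-norm algorithm into feasible completion times. Formula \eqref{eq:ord} does so within each window. Moreover, a machine that may withhold finished jobs can run \Ord{} without knowing any size in advance. It processes the jobs in the order of their identifiers, and it has observed $L_j$ and $w_j$ before job $j$ is due.

\subsection{Approximate equilibria}

Compressing a perceived cost into a window can make the gain from a deviation very small. This is unavoidable. Call a profile a \emph{$(1+\eta)$-approximate equilibrium} if no job can reduce its completion time by a factor of more than $1+\eta$.

\begin{theorem}\label{thm:approx}
Suppose that all $m$ machines use the same deterministic, anonymous, strongly local policy. For every $\eta>0$, some instance has a $(1+\eta)$-approximate equilibrium $s$ with $C(s)\ge\frac{m-1}{2}\,\OPT$.
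\end{theorem}

For these policies, the best possible guarantee therefore jumps from $\Theta(\log m/\log\log m)$ at $\eta=0$ to $\Omega(m)$ at every $\eta>0$.

\appendix
\section{Omitted Material of Section~\ref{sec:misc}}

\begin{proof}[of Theorem~\ref{thm:obl}]
The function $\exp(2-1/t)$ has second derivative $\exp(2-1/t)(1-2t)/t^4\ge0$ on $(0,1/2]$. Its value and slope tend to $0$ as $t\downarrow0$, and they equal $1$ and $4$ at $t=1/2$. So the function $f$ in \eqref{eq:obl} is convex and non-decreasing with $f(1)=1$, and Theorem~\ref{thm:potential} applies. Lemma~\ref{lem:pos} applies because $f$ vanishes on $[0,1/6]$.

Since $g=0$, the policy does not depend on $\varepsilon$, and we may choose $\varepsilon$ in the analysis. Let $\lambda=2+\ln(16m)$ and $\varepsilon=1/(20\lambda^2)$. We verify the hypothesis of Lemma~\ref{lem:criterion}, writing $x=x(A)$.

If $x\le\frac12+\frac1{2\lambda}$, then both $u(A)$ and $\Delta(x)$ are at most $f(\frac12+\frac1\lambda)=1/(16m)$. So (a) holds.

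Otherwise $f'/f\le4\lambda^2$ on $[x,\infty)$, and hence
\[
\Delta(x)\le\bigl(\exp(1/5)-1\bigr)f(x)\le f(x)/4 .
\]
The map $w\mapsto f(x)-f(x-w)$ is concave on $[0,x]$ and vanishes at $0$, so it is subadditive. Therefore
\[
\sum_{j\in A^\circ}\bigl(u(A)-u(A-j)\bigr)\ \ge\ f(x)-f\bigl(x-x(A^\circ)\bigr)\ =\ f(x),
\]
where we used $x-x(A^\circ)\le1/16$. So (b) holds, and the price of anarchy is at most $1020\lambda^2$. \qed
\end{proof}

\begin{proof}[of Theorem~\ref{thm:ord}]
The policy is feasible because job $j$ is released no earlier than $L_j$. The completion time of a job does not depend on the jobs with larger identifiers. Hence an improving move decreases the vector of completion times lexicographically. By induction, after $t$ rounds the first $t$ jobs play best responses and never have an improving move again.

Let $s$ be a Nash equilibrium and let $s^*$ have largest load $\OPT$. Let $T$ be the power of two with $T/2<10p\,\OPT\le T$, and measure sizes in units of $T$. The loads in $s^*$ are then at most $\kappa=1/(10p)$. It suffices to show that $L_j\le1-\kappa$ for all $j$, since then $C(s)\le2T<40p\,\OPT$.

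Suppose otherwise, and let $j_0$ be the first job with $L_{j_0}>1-\kappa$. Let $x_i$ be the total size of the jobs $j\le j_0$ on machine $i$. For $j\le j_0$, let $\mu_j=L_j^p-(L_j-w_j)^p$, where $w_j$ is its size in $s$.

Fix $j\le j_0$, let $i'=s_j^*$, and let $y$ be the total size of the jobs on $i'$ that precede $j$. By the choice of $j_0$, we have $y\le1-\kappa$, so $y+w_{i'j}\le1$. Thus machine $i'$ offers $j$ the window $(1,2]$ or a lower one. If $L_j>1/2$, the equilibrium condition forces both its current window and the offered one to be $(1,2]$. In that case \eqref{eq:ord} and convexity give
\[
\mu_j\le(y+w_{i'j})^p-y^p\le(x_{i'}+w_{i'j})^p-x_{i'}^p .
\]
On machine $i$, the values $\mu_j$ telescope to $x_i^p$, and those with $L_j\le1/2$ sum to at most $2^{-p}$. Using convexity once more, we obtain
\[
\sum_i x_i^p\ \le\ m2^{-p}+\sum_i\bigl((x_i+\kappa)^p-x_i^p\bigr).
\]
For $x\ge1/2$, we have $(x+\kappa)^p-x^p\le(\exp(1/5)-1)x^p\le x^p/4$. For $x<1/2$, this difference is at most $2^{-p}/4$, because it increases with $x$. Hence $\frac34\sum_ix_i^p\le\frac54m2^{-p}$, and so $\sum_ix_i^p\le5/48$. But the machine of $j_0$ alone contributes more than $(1-\kappa)^p\ge9/10$, a contradiction. \qed
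\end{proof}

\begin{proof}[of Theorem~\ref{thm:approx}]
Let $q=m-1$. For a tuple $d=(d_1<\dots<d_q)$ of positive integers, a \emph{$d$-set} contains, for each $h\in[q]$, at most $2^{d_h}$ jobs of size $2^{-d_h}$, and no other jobs. We call the jobs of size $2^{-d_h}$ \emph{class $h$}. Let $\beta_h(d)$ be the largest completion time of a class-$h$ job in any $d$-set. Feasibility gives $\beta_h(d)\ge1$.

If some $\beta_h(d)$ exceeds $q^2$, take a $d$-set attaining it and allow its jobs on one machine only. Then $\OPT\le q$, and the only profile proves the theorem. So assume that $\beta_h(d)\le q^2$ throughout.

Color $d$ by the vector $(\lfloor\log_{1+\eta}\beta_h(d)\rfloor)_{h\in[q]}$. There are finitely many colors. By Ramsey's theorem, there is an infinite set of positive integers all of whose increasing $q$-tuples have the same color. From this set choose
\[
d_1<d_1'<d_2<d_2'<\dots<d_q<d_q'\qquad\text{with } 2^{d_h'-d_h}\ge q\text{ for all }h.
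\]
Let $d=(d_1,\dots,d_q)$, and let $d^h$ arise from $d$ by replacing $d_h$ with $d_h'$.

We define the instance and the profile $s$ together. Machine $m$ holds the full $d$-set, whose load is $q$. For machine $h\in[q]$, take a $d^h$-set in which a class-$h$ job finishes at time $\beta_h(d^h)$, and delete that job. The class-$h$ jobs on machine $h$ can run nowhere else. A class-$h$ job on any other machine has exactly one alternative, namely machine $h$, where its size is $2^{-d_h'}$.

Such a job would finish at time $\beta_h(d^h)$ after moving. Its present completion time is at most $\beta_h(d)$ if it is on machine $m$, and at most $\beta_h(d^i)$ if it is on machine $i\le q$. All these tuples have the same color, so both values are at most $(1+\eta)\beta_h(d^h)$. Hence $s$ is a $(1+\eta)$-approximate equilibrium, and $C(s)\ge q$. Placing all class-$h$ jobs on machine $h$ gives it a load of at most $1+q\,2^{d_h-d_h'}\le2$. So $\OPT\le2$. \qed
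\end{proof}

\end{document}
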